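\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{co}{Corollary}[section]
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\bx}{\hfill\rule{2.1mm}{2.1mm}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{{\bf Global generalized special Lagrangian torus fibrations for Calabi-Yau hypersurfaces in toric varieties: existence and obstruction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruan constructed generalized special Lagrangian torus fibrations on open parts of Calabi-Yau hypersurfaces near the large complex limit, and proposed to complete them by singular fibres. We prove that in complex dimension 2 the completion always exists, for an arbitrary K\"ahler metric. In every dimension $n\geq 3$ we prove that it can fail to exist, however singular the fibres are allowed to be. In particular, there are smooth quintic threefolds arbitrarily close to the large complex limit that have no such fibration in the vanishing class for the Fubini-Study metric. We also show that Ruan's fibres over the top dimensional faces are unique among all calibrated cycles.
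\end{abstract}

\section{Introduction}
Let $(X,\omega,\Omega)$ be a compact K\"ahler manifold of dimension $n$ with a holomorphic volume form. The metric $g$ need not be Ricci-flat. An oriented submanifold $L$ of real dimension $n$ is {\bf generalized special Lagrangian} if $\omega|_L=0$ and, after $\Omega$ is multiplied by a constant, $\Omega|_L$ is a positive volume form. Such an $L$ is calibrated by $\re\Omega$ for a metric conformal to $g$ (\cite{HL,J}). An integral $n$-cycle calibrated in the same way will be called a {\bf special cycle}. Its mass is the integral of $\re\Omega$. When a class $\gamma$ is under discussion, the phase of $\Omega$ is chosen so that $\int_\gamma\Omega>0$.

\begin{de}\label{def}
A generalized special Lagrangian fibration in the class $\gamma\in H_n(X,\Z)$ is a continuous map of $X$ onto a Hausdorff space, each fibre of which is the support of a special cycle in the class $\gamma$.
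\end{de}

This definition puts no restriction on the singularities of the fibres or on the size of the singular locus.

The SYZ conjecture \cite{SYZ} predicts such fibrations near the large complex limit. Ruan \cite{R1} began a program to construct them on toric hypersurfaces, using the restriction of a toric metric. His main theorem \cite[Theorem 7.1]{R1} gives a fibration by smooth tori over the top dimensional faces of the moment polytope and near its vertices. In \cite{R2,R3} he extended it to the complement of a small neighborhood of the expected singular locus. For the Ricci-flat metric, Li \cite{Li1} constructed fibrations on subsets of almost full measure in the Fermat family. The same is now known for all polarized maximal degenerations, by Li \cite{Li2} and Blum and Liu \cite{BL}. Each of these results leaves part of $X$ uncovered. The subject of this paper is whether that part can be filled in.

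For Ricci-flat K3 surfaces, hyperk\"ahler rotation reduces the question to elliptic fibrations (\cite{GW}). Collins, Jacob and Lin \cite{CJL} used the rotation to pass from one special Lagrangian torus to a global fibration on certain complete Ricci-flat surfaces. The rotation is not available for Ruan's metrics. We show that the global fibration exists nevertheless, on a K3 surface with any K\"ahler metric. We use the almost complex structure defined by a pair of 2-forms (compare \cite{D}) and Gromov's method of filling a 4-manifold with disjoint curves \cite{Gr}.

In the opposite direction, Matessi \cite{M}, using an example of Calabi, constructed germs of Calabi-Yau threefolds in which neighboring special Lagrangian tori intersect. Yuan \cite{Y} recently found an incomplete K\"ahler metric on $(\C^*)^2$ that has no special Lagrangian fibration with compact fibres. We know of no earlier obstruction to Ruan's program on the compact hypersurfaces themselves. Ours comes from a sign change in the Jacobian of harmonic coordinates on a 3-torus. That such a sign change can occur was shown by Briane, Milton and Nesi \cite{BMN} for periodic conductors. Our task is to produce it with the very restricted metrics that a hypersurface inherits, and on a torus that every fibration would have to contain.

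\section{Overview of the results}
We follow the notation of \cite{R1}. Let $P_\Delta$ be a smooth projective toric variety of dimension $n+1$. Its toric boundary $X_0=\{s_{m_o}=0\}$ is the large complex limit. An anti-canonical section $s=\sum_{m\neq m_o}a_ms_m$ defines a pencil $X_t=\{s_{m_o}+ts=0\}$. On a smooth anti-canonical hypersurface near $X_0$, the {\bf vanishing class} $\gamma$ is the class of a compact torus orbit in the smooth part of $X_0$, pushed to the hypersurface. It is the class of Ruan's fibres.

In dimension 2 we obtain a complete answer.
\begin{itemize}
\item[(A)] On a K3 surface with any K\"ahler metric, every generalized special Lagrangian torus is a fibre of a global fibration over $S^2$ with at most 24 singular fibres. A fibration exists exactly when the obvious cohomological condition holds (theorem \ref{k3}).
\end{itemize}
So for $n=2$ the main theorem of \cite{R1} holds over the whole sphere, with singular fibres included. Existence requires neither a toric metric nor closeness to $X_0$.

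For every $n\geq3$ the corresponding statement is false in each of the following ways.
\begin{itemize}
\item[(B)] For the Fubini-Study metric on $\mathbb{P}^{n+1}$, every neighborhood of $X_0$ contains a non-empty open set of smooth hypersurfaces with no fibration in the class $\gamma$ (theorem \ref{fs}).
\item[(C)] In the Fermat pencil, and in a general pencil in a toric Fano variety, every smooth $X_t$ with $t$ small has no fibration in the class $\gamma$ for a suitable toric metric (theorem \ref{pencil}(b)).
\item[(D)] Every K\"ahler class of $P_\Delta$ contains a metric, not toric, for which no smooth hypersurface near $X_0$ has a fibration in the class $\gamma$ (theorem \ref{pencil}(a)).
\end{itemize}
These results are consistent with \cite{R1,R2,R3}, where the metric is toric and the bound on $t$ depends on both the metric and the pencil.

\medskip\noindent{\bf Remark:} Two cases are not settled here when $n\geq3$. One is the Ricci-flat metric. The other is that of a toric metric and a pencil which are both fixed before $t\to0$. Results (B), (C) and (D) show that a global theorem in the second case could not be uniform in the pencil or in the metric, and could not extend to all ambient K\"ahler metrics.\medskip

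Section 3 contains the deformation theory and a criterion for non-existence. Section 4 proves the uniqueness of the fibres over top dimensional faces, in all dimensions. Section 5 proves (A), section 6 proves (B), and section 7 proves (C) and (D).

\section{Deformation of generalized special Lagrangian tori}
\subsection{Folded tori}
We use McLean's theorem \cite{ML} in the form given in \cite{J}. The generalized special Lagrangians near a compact one $L$ form a manifold. Contraction of a normal field with $\omega$ identifies its tangent space with the 1-forms $\alpha$ on $L$ such that
\begin{equation}\label{harm}
d\alpha=0,\qquad d\big(\iota_{\alpha^\sharp}\re\Omega|_L\big)=0 .
\end{equation}
We call these forms harmonic. There is exactly one in each de Rham class. The moduli space varies smoothly with $(X,\omega,\Omega)$ as long as $\omega$ and $\im\Omega$ remain exact on $L$. In particular, a compact path of tori survives a small perturbation of this kind.

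We also use the following standard facts about calibrated currents (\cite{S}). They remain valid when the ambient structures converge smoothly.
\begin{itemize}
\item Special cycles of bounded mass subconverge to a special cycle, and the supports converge locally in the Hausdorff sense.
\item The density is at least 1 at each point of the support.
\item Where the limit is smooth with multiplicity one, the convergence is smooth (Allard's theorem).
\end{itemize}
Comparing masses, we see that a special cycle homologous to a generalized special Lagrangian torus $L$ equals $L$ if its support contains $L$ or is contained in $L$.

\begin{de}
Let $L$ be an embedded generalized special Lagrangian torus, and let $\alpha_1,\dots,\alpha_n$ be a basis of its harmonic forms. $L$ is {\bf folded} if $\alpha_1\wedge\dots\wedge\alpha_n$ takes both signs. $L$ is {\bf forced} if some point of $L$ lies on no other special cycle homologous to $L$.
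\end{de}

Being folded depends only on the metric and the volume form $\re\Omega|_L$, and it is an open condition on them.

\begin{prop}\label{crit}
Suppose that a path of embedded generalized special Lagrangian tori in the class $\gamma$ joins a forced torus to a folded one. Then $X$ has no generalized special Lagrangian fibration in the class $\gamma$.
\end{prop}
\pf Suppose that $\pi$ is such a fibration. Let $\mathcal M$ be the component of the moduli space containing the path, $\mathcal U\to\mathcal M$ the universal torus, and ${\rm ev}:\mathcal U\to X$ the evaluation map. Let $\mathcal F\subset\mathcal M$ consist of the tori that are fibres of $\pi$. It contains the forced torus.

$\mathcal F$ is closed. Indeed, $\pi$ is constant on a limit $L$ of members of $\mathcal F$. So $L$ lies in the support of a special cycle in the class $\gamma$ which is a fibre, and this cycle equals $L$.

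$\mathcal F$ is open. Let $L\in\mathcal F$ and $p_k\to p\in L$. Every limit of the cycles of the fibres through $p_k$ is supported in $L$, and hence equals $L$. By Allard's theorem these cycles converge smoothly to $L$. Therefore the fibre $L_p$ through a point $p$ near $L$ belongs to $\mathcal M$, and by the same argument it depends continuously on $p$. The map $p\mapsto(L_p,p)\in\mathcal U$ is a continuous injection between $2n$-manifolds. It is open by invariance of domain, so the $L_p$ fill a neighborhood of $L$ in $\mathcal M$.

Thus $\mathcal F=\mathcal M$ and ev is injective. The Jacobian of an injective map cannot take both signs on a connected oriented open set. But along a torus, the Jacobian of ev is $\alpha_1\wedge\dots\wedge\alpha_n$ up to a nowhere vanishing factor. The folded torus gives a contradiction.\bx

\subsection{A quantitative implicit function theorem}
On $(\C^*)^n$ write $z_j=e^{y_j+ix_j}$, and put
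\[
\Omega_0=\bigwedge_j(dx_j-i\,dy_j),\qquad \omega_{\rm cyl}=\sum_j dy_j\wedge dx_j .
\]
Let $\omega$ be an exact K\"ahler form. For $\nu:T^n\to\R^n$, let $\mathcal S(\nu)$ be the pair of pullbacks of $\omega$ and $\im\Omega_0$ to the graph $y=\nu(x)$. Both are exact forms. The linearization of $\mathcal S$ at $0$ is
\begin{equation}\label{lin}
D_g\nu=\big(d(g\nu),\,-\dv\nu\;dx\big),
\end{equation}
where $g$ is the metric induced on $\{y=0\}$. If this torus is Lagrangian, its harmonic forms are locally the differentials of the solutions of
\begin{equation}\label{cond}
\dv(g^{-1}du)=0 .
\end{equation}
Divergences are always taken with respect to $dx$.

\begin{lm}\label{ift}
There are $k$ and $N_0$, depending only on $n$, such that the following holds for all large $\Lambda$. Let $\omega$ be an exact K\"ahler form on $\{|y|<1\}$ with
\[
\omega\geq\Lambda^{-1}\omega_{\rm cyl},\qquad \|\omega\|_{C^{k+3}}\leq\Lambda,\qquad \eta:=\|\omega|_{y=0}\|_{C^k}\leq\Lambda^{-2N_0}.
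\]
Then $\mathcal S(\nu)=0$ has a smooth solution with mean zero and $\|\nu\|_{H^{k+1}}\leq\Lambda^{N_0}\eta$, which depends continuously on $\omega$.
\end{lm}
\pf Fix $k>n/2+3$. We claim that $D_g$ is an isomorphism from mean zero fields in $H^{k+1}$ onto pairs of exact forms in $H^k$. Given such a pair $(da,f\,dx)$, choose $a$ by Hodge theory and put $g\nu=a+dh+c$, where $c$ is a constant 1-form. The remaining conditions $-\dv\nu=f$ and $\int\nu=0$ are the Euler-Lagrange equations in $(h,c)$ of the coercive functional
\[
\int\tfrac12|a+dh+c|_g^2-fh .
\]
This proves the claim. The energy estimate, applied to the equation and its derivatives, gives $\|D_g^{-1}\|\leq\Lambda^{N_1}$ with $N_1=N_1(n)$. The second derivative of $\mathcal S$ is $O(\Lambda)$ on a fixed ball. As in \cite[Theorem 3.2]{R1}, the map $\nu\mapsto\nu-D_g^{-1}\mathcal S(\nu)$ is then a contraction of the ball of radius $\Lambda^{-N_1-2}$, provided we take $N_0=N_1+2$. Its fixed point is smooth by elliptic regularity.\bx

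\section{Uniqueness of the fibres over top dimensional faces}
The fibres of \cite{R1} are known to be unique among nearby Hamiltonian deformations. We need uniqueness among all special cycles, including those that might run into the degenerate part of $X$.

Let $\omega_\infty$ be one of the following K\"ahler forms on $(\C^*)^n$:
\begin{itemize}
\item[(i)] the restriction of a toric K\"ahler form on a compact toric manifold;
\item[(ii)] the form $\omega_{\rm cyl}$.
\end{itemize}

\begin{theorem}\label{uniq}
Let $(X_k,\omega_k,\Omega_k)$ contain a holomorphic copy of $\{|y|<R_k\}$, where $R_k\to\infty$. Let $\gamma_k$ be the class of the torus orbits. Suppose that $(\omega_k,\Omega_k)\to(\omega_\infty,\Omega_0)$ smoothly on compact subsets of $(\C^*)^n$. Then for each compact $C\subset(\C^*)^n$ and all large $k$, a point of $C$ lies on at most one special cycle of $X_k$ in the class $\gamma_k$.
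\end{theorem}
\pf Let $T_k$ be such a cycle through $p_k\to p\in C$. A subsequence converges on $(\C^*)^n$ to a calibrated, locally integral cycle $T$. Its mass is at most $(2\pi)^n$ and its support contains $p$. The support is not yet known to be compact.

Let $\mu$ be the moment map of $\omega_\infty$. The form $\beta_j=\iota_{\partial/\partial x_j}\im\Omega_0$ is closed. On a calibrated plane we have $\iota_{Jv}\im\Omega_0=\iota_v\re\Omega_0$ for tangent vectors $v$. Hence $T(d(\phi\beta_j))=0$ reads
\begin{equation}\label{weak}
\int\langle\nabla^T\phi,\nabla^T\mu_j\rangle\,d\|T\|=0\qquad(\phi\in C_c^\infty),
\end{equation}
where $\nabla^T$ is the tangential gradient for the metric of $\omega_\infty$. For closed submanifolds it is well known that this makes $\mu$ constant (see for instance \cite{Y}). We show that finite mass is enough to give $\nabla^T\mu=0$.

In case (ii) we have $\mu=y$. Take $\phi=\chi(|y|/R)y_j$, where $\chi$ is a cutoff function. Then $\int_{|y|\leq R}|\nabla^Ty|^2\,d\|T\|$ is at most a constant times the mass in $\{R\leq|y|\leq2R\}$. This tends to $0$ as $R\to\infty$.

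In case (i), write the moment polytope as $\{\ell_a\geq0\}$ with $\ell_a$ affine, and put $m=(\sum_a\ell_a^{-1})^{-1}$. As a function of $(\ell_a)$, $m$ is concave and its Hessian degenerates only in the radial direction. The $\ell_a$ satisfy a relation $\sum c_a\ell_a=1$, so the Hessian $(m_{jl})$ with respect to $\mu$ is negative definite. Each $\ell_a$ is a smooth non-negative function on a compact manifold, so $|\nabla\ell_a|^2\leq C\ell_a$. Since $m\leq\ell_a$, it follows that $|\nabla m|^2\leq Cm$.

Let $\chi$ increase from $0$ to $1$ on $[\delta,2\delta]$, with $\chi'\leq2/\delta$. Take $\phi=\chi(m)\,\partial m/\partial\mu_j$ in (\ref{weak}) and sum over $j$. We get
\begin{align*}
-\int\chi(m)\sum_{j,l}m_{jl}\langle\nabla^T\mu_j,\nabla^T\mu_l\rangle\,d\|T\|
&=\int\chi'(m)|\nabla^Tm|^2\,d\|T\|\\
&\leq C\,\|T\|\{\delta\leq m\leq2\delta\}.
\end{align*}
The right side tends to $0$ with $\delta$. Again $\nabla^T\mu=0$ almost everywhere.

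So the tangent planes of $T$ are those of the orbits, and $\partial T=0$ says that the measure $\|T\|$ is torus invariant. Its support then contains the orbit through $p$, whose mass is $(2\pi)^n$. Hence $T$ is this orbit with multiplicity one. By Allard's theorem, the part of $T_k$ near the orbit is a graph $y=\nu_k(x)$ converging smoothly to it. This graph is a special cycle in the class $\gamma_k$. It therefore carries all the mass of $T_k$, and equals $T_k$.

Finally, suppose that two different graphs $\nu_k,\nu_k'$ pass through $p_k$ for infinitely many $k$. The difference $\nu_k-\nu'_k$ satisfies a linear elliptic system that converges to $D_g\nu=0$, with $g$ constant. After normalization it subconverges smoothly to a non-zero solution, which must be a constant vector. This is impossible, because each difference vanishes somewhere.\bx

Near a compact part of a smooth component of $X_0$, a hypersurface close to $X_0$ is a graph over that component. Its normalized residue form is close to $\Omega_0$. Case (i) therefore gives the following.

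\begin{co}\label{top}
Fix a toric metric on $P_\Delta$ and a compact subset $C$ of the smooth part of $X_0$. If a smooth hypersurface $X$ is close enough to $X_0$, then each point of $X$ in a fixed small neighborhood of $C$ lies on at most one special cycle in the class $\gamma$. In particular, the tori of \cite[Theorem 5.1]{R1} through these points belong to every fibration in the class $\gamma$.
\end{co}

\section{Global fibration for K3 surfaces}
Let $X$ be a K3 surface with any K\"ahler form $\omega$. Define $h>0$ by $h^2\omega^2=(\im\Omega)^2$. The form $\Theta=\im\Omega\pm ih\omega$ satisfies $\Theta^2=0$ and $\Theta\wedge\bar\Theta>0$. It is therefore of type $(2,0)$ for a unique almost complex structure $I$, and $c_1(I)=0$. We choose the sign so that $I$ is compatible with the symplectic form $\re\Omega$. The planes calibrated by $\re\Omega$ are exactly the $I$-complex lines.

A {\bf curve} is the image of a simple $I$-holomorphic map from a closed connected surface. A {\bf divisor} is a finite sum of curves with positive integer multiplicities. Every divisor is a special cycle. We use Gromov compactness and two further facts (\cite{Gr,MS}).
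\begin{itemize}
\item Distinct curves satisfy $C\cdot C'\geq0$, with equality only if they are disjoint.
\item A curve of genus $g$ has $C^2=2g-2+2\delta$, where $\delta\geq0$ vanishes only if $C$ is embedded.
\end{itemize}
The class of a curve lies in $V=\{[\omega],[\im\Omega]\}^\perp\subset H^2(X,\R)$, which has signature $(1,19)$. We call a primitive integral class $\gamma\in V$ {\bf admissible} if $\gamma^2=0$, $\gamma\cdot[\re\Omega]>0$, and $\gamma\cdot C\geq0$ for all curves $C$.

\begin{lm}\label{div}
Let $\gamma$ be admissible. Divisors in the class $\gamma$ are connected, and any two are equal or disjoint. Each is either an embedded torus, or a union of rational curves with positive Euler characteristic. Each has a component of multiplicity one.
\end{lm}
\pf Let $T=\sum m_iC_i$ be in the class $\gamma$. Admissibility and $\gamma^2=0$ give $C_i\cdot\gamma=0$ for all $i$. The intersection form on $V\cap\gamma^\perp$ is negative semidefinite with kernel $\R\gamma$. By primitivity and comparison of masses,
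\begin{equation}\label{sub}
0<A\leq T\ \text{ and }\ A^2\geq0\quad\Longrightarrow\quad A=T .
\end{equation}
A connected component $A$ of $T$ has $A^2=A\cdot T=0$, so $T$ is connected.

Suppose that $T'$ is in the class $\gamma$ and meets $T$. Since $T\cdot T'=0$, they have a common component. Write $T=D+A$ and $T'=D+A'$, where $D>0$ and $A,A'$ have no common component. Then $A^2=A\cdot A'\geq0$. By (\ref{sub}) we get $A=0$, and so $T=T'$.

If $T$ has one component, its multiplicity is one. Adjunction shows that it is an embedded torus or a rational curve with $\delta=1$. In the second case the Euler characteristic is 1 or 2.

If $T$ has $l\geq2$ components, (\ref{sub}) and adjunction show that each is an embedded sphere of square $-2$. Their intersection matrix is connected and semidefinite, with the primitive null vector $(m_i)$. It therefore comes from an affine ADE diagram, and some $m_i$ equals 1. Such a diagram has at most $l$ edges, so the Euler characteristic is at least $2l-l>0$.\bx

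The next lemma is where we use that both $\omega$ and $\im\Omega$ are closed. It needs no genericity.

\begin{lm}\label{rat}
The union of all rational curves has 3-dimensional Hausdorff measure zero.
\end{lm}
\pf Let $u:S^2\to X$ be non-constant and $I$-holomorphic. Let $\xi$ lie in the kernel of the linearized Cauchy-Riemann operator $D_u$. For any map $u'$, the form $u'^*\Theta$ is controlled by $\bar\partial_Iu'$. So $u^*\omega$ and $u^*\im\Omega$ vanish to first order in the direction $\xi$. By Cartan's formula, the 1-forms
\[
a=u^*\iota_\xi\im\Omega,\qquad b=u^*\iota_\xi\omega
\]
are closed, and hence exact. Since $a\pm ihb=u^*\iota_\xi\Theta$ has type $(1,0)$, we get $\int h|b|^2=\pm\int a\wedge b=0$. Thus $a=b=0$, and $\xi$ is tangent to the curve wherever $u$ is an immersion.

Let $\mathcal R_d$ be the set of such maps $u$ with $\dim\ker D_u=d$, and put $m=d+1$. By Lyapunov-Schmidt reduction, the holomorphic maps near $u\in\mathcal R_d$ lie in a $d$-dimensional submanifold $N$ of the space of $H^{m+2}$ maps. At each $u'\in N\cap\mathcal R_d$, the space $T_{u'}N$ contains $\ker D_{u'}$, and so equals it.

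The evaluation map $N\times S^2\to X$ is $C^m$. By the first paragraph it has rank at most 2 on $(N\cap\mathcal R_d)\times S^2$; at the finitely many critical points of a map this follows by continuity. Federer's form of Sard's theorem \cite[3.4.3]{F} says that a $C^m$ map on a $(d+2)$-manifold sends its points of rank at most 2 to a set of $\mathcal H^{2+d/m}$-measure zero. Here $2+d/m<3$, and countably many such $N$ cover all the $\mathcal R_d$.\bx

\begin{prop}\label{fill}
Suppose that an admissible class $\gamma$ contains an embedded $I$-holomorphic torus. Then the divisors in the class $\gamma$ are the fibres of a continuous map $\pi:X\to S^2$. At most 24 of them are not embedded tori. Away from these, $\pi$ is a smooth torus bundle.
\end{prop}
\pf Let $B$ be the set of divisors in the class $\gamma$, with the topology of currents. It is compact by Gromov's theorem. The embedded tori form a subset $B^\circ$, which is open by Allard's theorem and is a surface by McLean's theorem. A non-zero deformation field of such a torus solves a Cauchy-Riemann equation in a normal bundle of degree 0, so it has no zeros. With lemma \ref{div}, this shows that the tori smoothly fibre a non-empty open set $X^\circ$.

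Let $F$ be the union of the other divisors in $B$. Both $F$ and $X^\circ\cup F$ are closed, and $\mathcal H^3(F)=0$ by lemma \ref{rat}. So $X\setminus F$ is connected, and $X^\circ$ is open and closed in it. Hence the divisors partition $X$. The resulting map $\pi:X\to B$ has closed graph and is therefore continuous.

Let $T\in B$. Around a smooth point of $T$ of multiplicity one, choose a product of discs $\Sigma\times\Sigma'$ that meets $T$ in $\{0\}\times\Sigma'$. By Allard's theorem, nearby divisors are graphs over $\Sigma'$. So for each $q\in\Sigma'$, $\pi$ identifies an open subset of $\Sigma\times\{q\}$ with a neighborhood of $T$ in $B$. Thus $B$ is a closed surface. Since the fibres are connected, $H^1(B,\Z_2)$ injects into $H^1(X,\Z_2)=0$, and so $B\cong S^2$. For almost every $q$, the slice $F\cap(\Sigma\times\{q\})$ has $\mathcal H^1$-measure zero. Hence the compact set $B\setminus B^\circ$ is totally disconnected.

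It remains to count the points of this set. By the Denjoy-Riesz and Schoenflies theorems, we may assume that it lies in the equator of $S^2$. Join $l$ of its points to the north pole by meridians. This gives a tree $Y$ whose other points are in $B^\circ$. The set $Z=\pi^{-1}(Y)$ is connected and has dimension 3. Its Euler characteristic is the sum of those of the $l$ singular fibres, so it is at least $l$. Therefore $\dim\check H^2(Z,\mathbb Q)\geq l-1$.

On the other hand, $Y$ is a decreasing intersection of discs $D$ with $\partial D\subset B^\circ$. The boundary of $W=\pi^{-1}(D)$ is a torus bundle over a circle, so Mayer-Vietoris gives
\[
b_2(W)\leq b_2(X)+b_2(\partial W)\leq22+3 .
\]
Since $\check H^2(Z)$ is the direct limit of the $H^2(W)$, we get $l\leq26$. So there are finitely many singular fibres. Their Euler characteristics are positive and sum to 24.\bx

\begin{theorem}\label{k3}
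Let $X$ be a K3 surface with an arbitrary K\"ahler form $\omega$.
\begin{itemize}
\item[(a)] Every embedded generalized special Lagrangian torus $L$ is a fibre of a generalized special Lagrangian fibration $X\to S^2$ with at most 24 singular fibres. All such tori homologous to $L$ are fibres of the same fibration.
\item[(b)] $X$ has a generalized special Lagrangian fibration if and only if some non-zero $\gamma\in H^2(X,\Z)$ satisfies $\gamma^2=\gamma\cdot[\omega]=0$.
\end{itemize}
\end{theorem}
\pf (a) Entov and Verbitsky \cite[Theorem 1.1]{EV} proved that a Maslov-zero Lagrangian torus in a K\"ahler K3 surface has a non-zero primitive homology class. This applies to $L$. By positivity of intersections $[L]$ is admissible, and proposition \ref{fill} applies.

(b) The condition is necessary, because distinct fibres are disjoint and Lagrangian. Conversely, we may take $\gamma$ primitive. The orthogonal complement of $[\omega],[\re\Omega],[\im\Omega]$ is negative definite, so $\gamma\cdot[\Omega]\neq0$. Choose the phase to make this number positive.

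Let $\omega_0$ be the Ricci-flat form in $[\omega]$ (\cite{Yau}). Put $\omega_s=(1-s)\omega_0+s\omega$, and let $I_s$ be the corresponding almost complex structures. The space $V$ does not depend on $s$. The structure $I_0$ is integrable, and $V$ is the real $(1,1)$-cohomology of the K3 surface $(X,I_0)$.

We first modify $\gamma$ in the usual way. If $\gamma\cdot C<0$ for an $I_0$-curve $C$, then $C^2=-2$, because classes in the closed positive cone of $V$ pair non-negatively. Replace $\gamma$ by its reflection $\gamma+(\gamma\cdot C)C$. This is a primitive isotropic class in the same cone, and it has smaller pairing with $[\re\Omega]$. Only finitely many integral classes in the cone have bounded pairing with $[\re\Omega]$. So after finitely many steps $\gamma$ is admissible for $I_0$.

The class of any $I_s$-curve lies in $V$, has square at least $-2$, and pairs positively with $[\re\Omega]$. By Riemann-Roch it is effective on $(X,I_0)$. Hence $\gamma$ is admissible for every $I_s$.

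Let $S$ be the set of $s\in[0,1]$ for which $\gamma$ contains an embedded $I_s$-holomorphic torus. By lemmas \ref{div} and \ref{rat} and proposition \ref{fill}, $s\in S$ if and only if the $I_s$-divisors in the class $\gamma$ cover $X$. Riemann-Roch gives a pencil of divisors at $s=0$, so $0\in S$. The set $S$ is open by McLean's theorem. It is closed by Gromov compactness, applied to the fibres through each point. So $1\in S$, and proposition \ref{fill} finishes the proof.\bx

The vanishing class of a K3 hypersurface is non-zero and isotropic, and it is orthogonal to every class restricted from $P_\Delta$. These properties persist under parallel transport to any smooth member of the linear system. We obtain the following.

\begin{co}
Let $n=2$, and give $P_\Delta$ any K\"ahler metric. Every smooth K3 hypersurface in $P_\Delta$ has a global generalized special Lagrangian fibration over $S^2$. Near the large complex limit and for a toric metric, the partial fibrations of \cite{R1,R2,R3} extend to such a fibration.
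\end{co}

\section{Folded tori for the Fubini-Study metric}
{\bf Local model:} Give $\C^{n+1}$ its flat metric, and consider a graph $z_0=f(z_1,\dots,z_n)$ with the volume form $\Omega_0$. Suppose that the Laurent polynomial $f$ is real on the torus $|z_j|=\rho_j$. Then this torus lifts to a generalized special Lagrangian in the graph, with metric
\begin{equation}\label{model}
g=\sum_j\rho_j^2\,dx_j^2+df^2 .
\end{equation}

We first take $n=3$. Let $K$ be large, and let $N$ be an integer to be fixed below. Put
\[
\epsilon=K^{-N},\qquad\beta=e^{-\sqrt K},\qquad\rho=\big(1,1,\sqrt{\epsilon^{-2}-2}\,\big),
\]
\[
f=K(f_0+\beta f_1),\qquad f_0=\cos(x_1-x_2)+\cos(x_1-x_3),\qquad f_1=-\cos x_3\sin(x_1-x_2).
\]
For $\beta=0$ the torus would be locally the product of a long circle and a surface with a long thin finger. In the finger, the harmonic forms of the surface are exponentially small. The term $\beta f_1$ is tiny, but it dominates them there and produces the fold.

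Put $\xi_j=x_j-x_3$ for $j=1,2$, and $\vartheta=x_3+\epsilon^2(\xi_1+\xi_2)$. Then $f_0$ depends only on $\xi\in T^2$, and the metric for $\beta=0$ is
\[
g_0=\epsilon^{-2}d\vartheta^2+G+K^2df_0^2,\qquad G=|d\xi|^2-\epsilon^2(d\xi_1+d\xi_2)^2 .
\]
Let $\sigma=(G+K^2df_0^2)^{-1}$. Let $\partial_\tau$ denote the unit derivative along the level curves of $f_0$. For any function $H$ of $\xi$,
\begin{equation}\label{sig}
cK^{-2}\leq\sigma\leq2,\qquad\sigma(df_0,df_0)\leq K^{-2},\qquad|\partial_\tau H|^2\leq\sigma(dH,dH).
\end{equation}
For $0<h<2$, the set $D_h=\{f_0>h\}\subset T^2$ is a disc. We lift it to a disc around $0\in\R^2$.

\begin{lm}\label{decay}
Let $\frac14\leq h\leq1$ and $\dv(\sigma\,dH)=0$ on $D_h$. For large $K$, the first and second derivatives of $H$ on $D_{h+1/4}$ are at most $e^{-cK}\sup|H|$.
\end{lm}
\pf Put $E(s)=\int_{D_s}\sigma(dH,dH)$. Let ${\bf n}$ be the unit conormal of $\partial D_s$, and let $\bar H$ be the mean of $H$ on that curve. By Wirtinger's inequality and (\ref{sig}),
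\[
E(s)=\int_{\partial D_s}(H-\bar H)\,\sigma(dH,{\bf n})\leq\frac CK\int_{\partial D_s}\sigma(dH,dH)\leq-\frac{C'}KE'(s).
\]
Caccioppoli's inequality gives $E(h+\frac1{12})\leq C\sup|H|^2$. Hence $E(h+\frac16)\leq e^{-cK}\sup|H|^2$. Interior elliptic estimates lose only a power of $K$.\bx

\begin{prop}\label{finger}
For a suitable $N$ and all large $K$, the torus with the metric (\ref{model}) and the volume form $dx$ is folded.
\end{prop}
\pf We write $O^*(a)$ for a quantity whose $C^k$ norms, up to a fixed large order, are at most $K^Ca$ with $C$ independent of $N$. Note that $\beta$ is smaller than every power of $1/K$, and that $e^{-cK}$ is smaller than every power of $\beta$.

\smallskip{\it Step 1: expansion in $\beta$.} We have $f_1=-\cos x_3\,\partial f_0/\partial x_2$. So the volume preserving substitution $x_2\mapsto x_2+\beta\cos x_3$ turns $g$ into
\[
g_0-2\beta\sin x_3\,dx_2\,dx_3+O(\beta^2K^2).
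\]
The inverse of this metric is $A_0+\beta A_1+O(\beta^{7/4})$, where
\[
A_0=\sigma+\epsilon^2\partial_\vartheta\otimes\partial_\vartheta,\qquad A_1=\sin x_3\,(X_2\otimes X_3+X_3\otimes X_2),
\]
\[
X_3=A_0dx_3=\epsilon^2\big(\partial_\vartheta-\sigma(d\xi_1+d\xi_2)\big),\qquad X_2=A_0dx_2=\sigma\,d\xi_2+X_3 .
\]
Let $u_0,u,u'$ be the solutions of (\ref{cond}) on $\R^3$ that differ from $\vartheta,\xi_2,\xi_1$ by periodic functions of mean zero. Let $v(\xi)$ solve $\dv(\sigma\,dv)=0$, with $v-\xi_2$ periodic of mean zero. Elliptic estimates give, in $C^1$,
\begin{equation}\label{exp}
u_0=\vartheta+O(\beta^{3/4}),\qquad u=v+\beta\dot u+O(\beta^{3/2}),
\end{equation}
where $\dot u$ is the periodic solution with mean zero of
\[
-\dv(A_0\,d\dot u)=S:=\dv(\sin x_3\,Y),\qquad Y=(X_2v)X_3+(X_3v)X_2 .
\]

\smallskip{\it Step 2: the size of $\dot u$.} The coefficients of $Y$ depend only on $\xi$, and
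\[
Y=O^*(\epsilon^2),\qquad dx_3(Y)=\epsilon^2\sigma(d\xi_2,dv)+O^*(\epsilon^4).
\]
Thus $S=\re(e^{ix_3}\hat S)$ with $\hat S=dx_3(Y)-i\dv Y=O^*(\epsilon^2)$. Let $\langle\cdot\rangle$ denote the mean over $T^2$. Then
\[
\langle\hat S\rangle=\epsilon^2\sigma_*+O^*(\epsilon^4),\qquad\sigma_*=\langle\sigma(d\xi_2,dv)\rangle=\langle\sigma(dv,dv)\rangle\in[cK^{-2},2].
\]
We have $\dot u=\re(e^{ix_3}W(\xi))$, where
\[
-\tilde\nabla\cdot(\sigma\tilde\nabla W)+\epsilon^2W=\hat S,\qquad\tilde\nabla=\nabla-i\epsilon^2(1,1).
\]
Testing with $\bar W$ gives $\|W\|_{L^2}\leq K^C$, and then $\|\nabla W\|_{L^2}\leq K^C\epsilon$. Elliptic estimates give $W=\langle W\rangle+O^*(\epsilon)$. Taking the mean of the equation, we find $\epsilon^2\langle W\rangle=\langle\hat S\rangle+O^*(\epsilon^3)$. Hence $W=\sigma_*+O^*(\epsilon)$. We now fix $N$ so large that, for all large $K$,
\[
\tfrac12\sigma_*\leq\dot u\leq\tfrac32\sigma_*\qquad\text{on }D_{1/4}\times\{\vartheta=0\}.
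\]

\smallskip{\it Step 3: an interior maximum.} Put $\varphi=-\dot u|_{\vartheta=0}$ and $\kappa=\epsilon^2\sigma_*/4$. By lemma \ref{decay}, $dv$ and $S$ are $O(e^{-cK})$ on $D_{1/2}$. Since $\partial_\vartheta^2\dot u=-\dot u$, we get
\begin{equation}\label{source}
-\dv(\sigma\,d\varphi)=\epsilon^2\dot u-S\in[\kappa,8\kappa]\qquad\text{on }D_{1/2}.
\end{equation}
Write $\varphi=\varphi_0+H$, where $\varphi_0$ vanishes on $\partial D_{1/2}$ and $\dv(\sigma\,dH)=0$. Then $|H|\leq3$, so $dH=O(e^{-cK})$ on $D_{3/4}$. Poincar\'e's inequality and (\ref{sig}) give $\int\sigma(d\varphi_0,d\varphi_0)\leq C\kappa^2K^2$. By the last inequality in (\ref{sig}), there is $h\in[\frac34,1]$ such that the oscillation of $\varphi$ on $\partial D_h$ is at most $C\kappa K$.

Let $\psi$ solve $-\dv(\sigma\,d\psi)=1$ on $D_h$, with zero boundary values. Testing with $f_0-h$ and using Cauchy-Schwarz, we get
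\[
\int_{D_h}\psi\ \geq\ \Big(\int_{D_h}(f_0-h)\Big)^2\Big/\int_{D_h}\sigma(df_0,df_0)\ \geq\ cK^2 .
\]
By (\ref{source}) and the maximum principle, $\varphi\geq\min_{\partial D_h}\varphi+\kappa\psi$. For large $K$ it follows that
\begin{equation}\label{bump}
\max_{D_h}\varphi\geq\max_{\partial D_h}\varphi+c\kappa K^2 .
\end{equation}

\smallskip{\it Step 4: the sign change.} For very small $|s|$, the part of $\{u_0=s\}$ over $D_h$ is a disc $\Sigma_s$ on which $\vartheta=O(\beta^{3/4})$. By (\ref{exp}) and lemma \ref{decay}, on this disc
\[
-u={\rm const}+\beta\varphi+O(\beta^{3/2}).
\]
Since $\kappa\geq cK^{-2N-2}$, (\ref{bump}) gives a number $a$ such that $-u<a$ on $\partial\Sigma_s$, while $-u>a$ somewhere on $\Sigma_s$. Let $\chi$ vanish on $(-\infty,a]$ and have $\chi'>0$ on $(a,\infty)$. By Stokes' theorem,
\[
\int_{\Sigma_s}\chi'(-u)\,du\wedge du'=0 .
\]
Suppose that $du_0\wedge du\wedge du'$ does not take both signs. Then it vanishes on the part of each $\Sigma_s$ where $-u>a$, and hence on an open set. It is real analytic, so it vanishes identically. This is impossible, because its integral over $T^3$ is not zero.\bx

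\begin{theorem}\label{fs}
Let $n\geq3$ and give $\mathbb P^{n+1}$ the Fubini-Study metric. In the space of hypersurfaces of degree $n+2$, every neighborhood of $X_0=\{z_0\cdots z_{n+1}=0\}$ contains a non-empty open set of smooth hypersurfaces with no generalized special Lagrangian fibration in the vanishing class.
\end{theorem}
\pf Put $\rho_j=1$ for $j>3$. A product with flat circles does not affect proposition \ref{finger}. Regard $f$ as a Laurent polynomial in $w_j=e^{ix_j}$. All its exponents are at least $-1$. The term $f_0$ is homogeneous of degree 0, and $f_1=f_++f_-$ with $f_\pm$ homogeneous of degree $\pm1$. For $0<r\leq\beta$, consider the hypersurface $X'$ given in the chart $z_{n+1}=1$ by
\[
z_1\cdots z_n\Big(z_0-r\,f\big(\tfrac{z_1}{r\rho_1},\tfrac{z_2}{r\rho_2},\tfrac{z_3}{r\rho_3}\big)\Big)=0 .
\]
After homogenization to degree $n+2$, this equation differs from that of $X_0$ by coefficients of size at most $K^C\beta$. (From now on $C$ may depend on $N$.) So $X'\to X_0$ as $K\to\infty$. The part of $X'$ with $z_1\cdots z_n\neq0$ in this chart is a smooth graph over $(\C^*)^n$, and the residue form on it is a multiple of $\Omega_0$.

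On this graph, consider the tori $|z_j|=\lambda\rho_j^\tau$ along the following path:
\begin{itemize}
\item[(1)] $\tau=1$, and $\lambda$ goes from $r$ to $\sqrt r$;
\item[(2)] $\lambda=\sqrt r$, and $\tau$ goes from 1 to 0;
\item[(3)] $\tau=0$, and $\lambda$ goes from $\sqrt r$ to 1.
\end{itemize}
Near each torus use the coordinates $w_j=z_j/(\lambda\rho_j^\tau)$ and the K\"ahler form $\lambda^{-2}\omega_{FS}$. The graph is given by
\[
\frac{z_0}\lambda=K\Big(\frac r\lambda f_0+\beta f_++\beta\frac{r^2}{\lambda^2}f_-\Big)(\rho^{\tau-1}w).
\]
So the first two hypotheses of lemma \ref{ift} hold with $\Lambda=K^C$, uniformly in $r$.

Along (1), the ambient form is flat up to $O(K^Cr)$, and $z_0/\lambda$ is real on the torus up to $O(K^C\beta)$. Along (2) and (3), we have $z_0/\lambda=O(K^C\sqrt\beta)$, and the corresponding torus in $\{z_0=0\}$ is Lagrangian. In all cases $\eta\leq K^C\sqrt\beta$. For large $K$, lemma \ref{ift} therefore gives a continuous path of generalized special Lagrangian tori in the smooth part of $X'$.

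Fix such a $K$. At the start of the path, $z_0/r=f(w)$ is exactly real on the torus, so $\eta=O(r^2)$. As $r\to0$, the first torus converges after rescaling to the torus of the local model. By proposition \ref{finger} it is folded for small $r$. Fix such an $r$.

The whole path persists in every smooth hypersurface $X$ close enough to $X'$, because $\omega_{FS}$ is exact in the chart. Its first torus remains folded. Its last torus is close to $\{z_0=0,\ |z_j|=1\}\subset X_0$. So it lies in the vanishing class, and it is forced by corollary \ref{top} if $K$ was chosen large enough. Now apply proposition \ref{crit}.\bx

\section{Folded tori in a given pencil}
We now keep the pencil and choose the metric. The next example is a variant of the chain mail of \cite{BMN}. It is adapted so that the metric depends on a single function and is unchanged in one direction.

Let $\chi:\R\to[0,1]$ be smooth, equal to 1 on $[-\frac14,\frac14]$, and supported in $[-\frac12,\frac12]$. On $T^3$ put
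\[
f=\cos x_1+\cos x_2+\cos x_3,\qquad a=1-(1-K^{-1})\chi(f).
\]

\begin{lm}\label{ring}
For large $K$, the torus with the metric $a(dx_1^2+dx_2^2)+dx_3^2$ and the volume form $dx$ is folded.
\end{lm}
\pf Let $u_j$ solve (\ref{cond}), with $u_j-x_j$ periodic of mean zero. Then $u_3=x_3$. By reflection symmetry, $u_j=l\pi$ on the plane $x_j=l\pi$ for every $l\in\Z$. Between these planes the maximum principle applies. On $x_2=\pi$ we have $\partial_1u_2=0$, and $\partial_2u_2>0$ by Hopf's lemma. So on this plane the Jacobian has the sign of $\partial_1u_1$. The mean of the Jacobian is 1. It therefore suffices to show that
\begin{equation}\label{order}
u_1(\tfrac\pi2,\pi,0)>u_1(\tfrac{5\pi}6,\pi,0).
\end{equation}

Where $|x_3|\leq\frac12$ and $a\neq1$, we have $\cos x_1+\cos x_2<-\frac13$. Choose $\zeta_1\in C_c^\infty((0,2\pi)^2)$ equal to 1 where this inequality holds, and put $\zeta=\zeta_1(x_1,x_2)\chi(x_3)$. Then $g^{-1}(d\zeta,d\zeta)$ is bounded independently of $K$. Let $\nabla'=(\partial_1,\partial_2)$. Caccioppoli's inequality gives $\int|\nabla'u_1|^2\leq C/K$ on a fixed neighborhood of the ring $\{x_3=0,\ f=0\}$.

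In this neighborhood, $\nabla'u_1$ is harmonic in the variables $(x_1,x_2,\sqrt Kx_3)$. The mean value inequality then gives $|\nabla'u_1|\leq CK^{-1/4}$ on the ring. The ring joins $(\frac\pi2,\pi,0)$ to the plane $x_1=\pi$. So the left side of (\ref{order}) tends to $\pi$ as $K\to\infty$.

The broken line from $(\frac{5\pi}6,\pi,0)$ through $(\frac{5\pi}6,\pi,\pi)$ to $(0,\pi,\pi)$ lies in $\{f<-\frac12,\ |x_1|<\pi\}$. In this region $\pi-u_1$ is a positive harmonic function for the flat metric, and it equals $\pi$ at the end of the line. By Harnack's inequality, the right side of (\ref{order}) is at most $\pi-c$, with $c>0$ independent of $K$.\bx

\noindent{\bf Local model:} Fix such a $K$ and an integer $l\geq1$. Choose a radial function $q\in C_c^\infty(\R^2)$ such that $q(\nu)=-\frac12(1-K^{-1})|\nu|^2$ near $0$ and $I+D^2q>0$ everywhere. For $(y_0,y)\in\R\times\R^n$ define
\[
\Psi(y_0,y)=\tfrac12|y|^2+\delta^2\Big(\chi(y_0)\chi(y_3)\,q\big(\tfrac{y_1}\delta,\tfrac{y_2}\delta\big)+\tfrac M2y_0^2\Big).
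\]
For small $\delta$, the Hessian in $y$ is uniformly positive, the mixed derivatives $\Psi_{0j}$ are $O(\delta)$, and $\Psi_{00}\geq(M-C)\delta^2$. We fix $M$ so large that $\Psi$ is strictly convex for all small $\delta$. On $(\C^*)^n$ substitute
\[
y_0+ix_0=z_1^l+z_2^l+z_3^l .
\]
Then $\omega_\delta=dd^c\Psi=d\big(\sum_{j=0}^n\Psi_j\,dx_j\big)$ is a K\"ahler form.

\begin{prop}\label{local}
Let $n\geq3$. There are $\delta>0$ and $R>0$ with the following property. Suppose that $X$ contains a holomorphic copy of a neighborhood of $\{|y|\leq2R\}$, on which $\omega$ is exact. Suppose also that, up to constant factors, $(\omega,\Omega)$ is sufficiently $C^\infty$-close to $(\omega_\delta,\Omega_0)$ on $\{|y|\leq2R\}$. Then $X$ has no generalized special Lagrangian fibration in the class of the orbits.
\end{prop}
\pf Case (ii) of theorem \ref{uniq} yields a number $R_0>1$ with the following property. If the structure on $\{|y|<R_0\}\subset X$ is close enough to $(\omega_{\rm cyl},\Omega_0)$, then each point with $|y|\leq1$ lies on at most one special cycle in the class of the orbits. Put $R=R_0+1$. On the ball $|y-Re_3|<R_0$ we have $\omega_\delta=\omega_{\rm cyl}+O(\delta^2)$.

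For $s\in[0,R]$, consider the graphs $y=se_3+\delta\nu(x)$. On such a graph $\Psi_0=O(\delta^2)$. The operator $\delta^{-1}\mathcal S(se_3+\delta\nu)$ for $\omega_\delta$ extends smoothly to $\delta=0$, where it equals
\[
\Big(d\sum_{j=1}^n\big(\nu_j+\chi(y_0)\chi(s)\,\partial_jq(\nu_1,\nu_2)\big)dx_j,\ -\dv\nu\;dx\Big).
\]
Here $y_0$ is evaluated on $y=se_3$, and $\partial_jq=0$ for $j\geq3$. The field $\nu=0$ is a solution. The linearization there has the form (\ref{lin}), so it is invertible on fields of mean zero. For small $\delta$, the implicit function theorem gives a path $L_s$ of generalized special Lagrangian tori with $\nu=O(\delta)$.

As $\delta\to0$, the volume form of $L_0$ tends to $dx$. Its metric tends to the metric of lemma \ref{ring}, with $f(x)$ replaced by $f(lx)$, times flat circles. This is a constant multiple of a finite cover of a folded torus. So $L_0$ is folded for small $\delta$.

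Fix $\delta$ small enough for all of the above. The path persists in $X$. Its first torus is folded, and its last torus is forced by the choice of $R$. Proposition \ref{crit} applies.\bx

At a fixed point of the torus action on $P_\Delta$, toric coordinates put a pencil in the form $X_t=\{z_0\cdots z_n+tp(z)=0\}$. We call the pencil {\bf non-degenerate} if at some fixed point, and for some $l\geq1$,
\[
p(0,z_1,z_2,z_3,0,\dots,0)=c_0+c_1z_1^l+c_2z_2^l+c_3z_3^l+O(|z|^{l+1}),\qquad c_0c_1c_2c_3\neq0 .
\]
The Fermat pencil is non-degenerate, with $l=n+2$. If $P_\Delta$ is Fano and all $a_m$ are non-zero, as in \cite[section 2]{R1}, the pencil is non-degenerate with $l=1$.

\begin{theorem}\label{pencil}
Let $n\geq3$ and fix a K\"ahler class on $P_\Delta$.
\begin{itemize}
\item[(a)] The class contains a K\"ahler form for which no smooth hypersurface in a neighborhood of $X_0$ has a generalized special Lagrangian fibration in the vanishing class.
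\item[(b)] Let $X_t$ be a non-degenerate pencil. For every sufficiently small $t$ with $X_t$ smooth, the class contains a non-empty open set of toric K\"ahler forms for which $X_t$ has no such fibration.
\end{itemize}
\end{theorem}
\pf Let $U\subset P_\Delta$ be either of the toric open sets $(\C^*)^{n+1}$ and $\C\times(\C^*)^n$. On $U$, a toric form in the given class has an invariant potential $\psi$. After translating the moment polytope, we may assume that $\psi$ is proper and bounded below.

Let $\phi$ be strictly plurisubharmonic on $U$, and let $C\subset U$ be compact. Choose $c$ with $\psi<c-2$ on $C$. Then choose $b>0$ with $|b\phi|\leq1$ on $\{\psi\leq c+3\}$. On the latter set, replace $\psi$ by a regularized maximum of $\psi$ and $c+b\phi$. This gives a K\"ahler form on $P_\Delta$, in the same class, that equals $b\,dd^c\phi$ near $C$. It is toric if $\phi$ is invariant.

(a) Take $U=\C\times(\C^*)^n$, so that $X_0\cap U=\{z_0=0\}$. Let $\phi$ be the potential of $\omega_\delta$ plus $|z_0|^2$, and let $C=\{z_0=0,\ |y|\leq2R\}$. Every smooth hypersurface close to $X_0$ then satisfies the hypotheses of proposition \ref{local}.

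(b) We may assume $c_0=1$. For small $\varepsilon>0$ put
\[
z_j=(\varepsilon/c_j)^{1/l}w_j\quad(1\leq j\leq3),\qquad z_j=\varepsilon^2w_j\quad(j>3).
\]
The functions
\[
y_j=\log|w_j|,\qquad Y_0=\varepsilon^{-1}\log|z_0\cdots z_n/t|
\]
are affine coordinates on the quotient of $(\C^*)^{n+1}$ by the compact torus. So $\phi=\Psi(Y_0,y)$ is invariant and strictly plurisubharmonic.

For fixed $\varepsilon$ and small $t$, $X_t$ contains a graph over $\{|y|<3R\}$ with $z_0=O(t)$. Its orbits lie in the vanishing class, and its normalized residue form tends to $\Omega_0$ as $t\to0$. On this graph,
\[
Y_0=\varepsilon^{-1}\log|p|=\re(w_1^l+w_2^l+w_3^l)+O(\varepsilon^{1/l})+O_\varepsilon(t),
\]
with all derivatives. Choose $\varepsilon$ small, and then $t$ small. The restriction of $dd^c\phi$ to the graph is then as close to $\omega_\delta$ as we wish. Apply the construction above with $C$ equal to the part of the graph over $\{|y|\leq2R\}$. Proposition \ref{local} applies to the resulting toric form, and to all toric forms near it.\bx

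\end{document}
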